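\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Enumerating maximal matchings in constant time:\\ removing the dependency on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of listing the maximal matchings of a graph with $n$ vertices and $m$ edges. Since 2001, the best known running time has been Uno's $O(n+m+\Delta N)$, where $\Delta$ is the maximum degree and $N$ is the number of maximal matchings. We give a deterministic algorithm that runs on every graph in optimal time $O(n+m+N)$ and in linear space. We then turn to the \emph{worst-case delay}. With polynomial space, and with each matching represented by a linked list, it can be made constant after a linear preprocessing.
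\end{abstract}

\section{Introduction}

A graph may contain exponentially many objects of a given kind, so the time needed to list them is measured against their number. The \emph{average delay} of an enumeration algorithm is the time it spends per solution after its preprocessing. Its \emph{delay} is the longest wait between two solutions. If a solution is produced by editing an earlier one, both quantities may be smaller than the size of a solution. The best one can then hope for is linear preprocessing and constant time per solution.

Matchings are among the most studied objects in this setting. Uno~\cite{uno15} showed that the set of \emph{all} matchings of a graph can be listed with constant average delay. For the perfect matchings of a bipartite graph, he obtained average delay $O(n)$~\cite{uno97} and later $O(\log n)$~\cite{uno01b}. Fink~\cite{fink} recently brought this down to a constant, and raised the question of doing the same for other classes of matchings.

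In this paper, we settle this question for \emph{maximal} matchings, those to which no edge can be added. They are the maximal independent sets of the line graph, so the algorithm of Tsukiyama et al.~\cite{tias} lists them with polynomial delay. Uno gave dedicated algorithms with average delay $O(n)$ for bipartite graphs~\cite{uno97} and $O(\Delta)$ for general graphs~\cite{uno01}. The latter is the bound quoted in~\cite{wasa,kkw}, and to our knowledge it has not been improved, even for bipartite graphs. It is constant when the degree is bounded, a case also covered by Eppstein's algorithm for maximal independent sets~\cite{eppstein}. We remove the dependency on $\Delta$ for all graphs, see Table~\ref{tab:results}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
{\bf Class} & {\bf Delay} & {\bf Space}\\ \hline
Bipartite graphs & $O(n)$ average delay~\cite{uno97} & Polynomial\\ \hline
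All graphs & $O(\Delta)$ average delay~\cite{uno01} & Linear\\ \hline
$(\star)$ All graphs & $O(1)$ average delay (Theorem~\ref{thm:main}) & Linear\\ \hline
$(\star)$ All graphs & $O(1)$, output by pointer (Theorem~\ref{thm:delay}) & Polynomial\\ \hline
\end{tabular}
\caption{Algorithms for maximal matchings. The rows marked $(\star)$ are proved here. Both algorithms are deterministic and have $O(n+m)$ preprocessing.}
\label{tab:results}
\end{table}

Constant average delay is usually obtained by showing that every subproblem has so many solutions that they can pay for the work done on it~\cite{uno15,cs}. Maximality gets in the way of this argument. If we branch on edges, it is NP-complete to decide whether a subproblem has any solution~\cite{kkw}. If we branch on vertices, then leaving a vertex unmatched forces all its neighbors to be matched. The subproblem may then be an arbitrary perfect matching problem, with many vertices and few solutions.

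We deal with this by comparing the degrees of the graph with the size $k$ of a maximal packing of paths on three vertices. If some degree is much larger than $k$, we use a reverse search, modified so that every node just above the leaves has $\Omega(\Delta)$ children. If some degree is much smaller than $k$, branching on that vertex constrains too few vertices to do harm. In the remaining case the minimum degree is linear in the number of vertices. We then choose a branching order that keeps all subproblems dense, and we show that a dense subproblem with one solution has exponentially many. The constants in the analysis are large, and we have not tried to optimize them.

\paragraph*{Organization of the paper}
Section~\ref{sec:def} fixes the notation and the charging scheme. Section~\ref{sec:classical} describes backtrack search and reverse search for maximal matchings. Section~\ref{sec:hub} treats graphs with a vertex of high degree, and Section~\ref{sec:dense} treats dense graphs. Section~\ref{sec:average} combines them to get constant average delay, and Section~\ref{sec:delay} makes the delay constant in the worst case.

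\section{Definitions and notations}\label{sec:def}

\paragraph*{Graphs and matchings}
Graphs are finite, simple and undirected. The input graph $G$ has $n\ge 2$ vertices and $m$ edges, and $H$ denotes a graph met during the computation. We write $\Gamma(v)$ for the set of neighbors of $v$. Logarithms are in base $2$.

For a matching $M$, let $V(M)$ be the set of vertices \emph{covered} by $M$. The other vertices are \emph{free}. The two ends of an edge of $M$ are \emph{mates}. A matching is maximal if and only if no two free vertices are adjacent. We denote by $\MM(H)$ the set of maximal matchings of $H$, and we let $N=|\MM(G)|$.

\paragraph*{Cherries}
A \emph{cherry} is a path on three vertices, not necessarily induced.

\begin{lemma}\label{lem:cherry}
If $H$ contains $k$ vertex-disjoint cherries, then $|\MM(H)|\ge 2^k$.
\end{lemma}
\begin{proof}
Choose one of the two edges of each cherry and extend the result to a maximal matching. The extension contains none of the $k$ rejected edges, so it determines the choices.
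\end{proof}

A graph is \emph{reduced} if all its components have at least three vertices. To reduce a graph, we delete its isolated vertices and its isolated edges together with their ends. The isolated edges belong to every maximal matching.

A \emph{packing} is an inclusion-wise maximal family of vertex-disjoint cherries. One is found in linear time by scanning the vertices, and taking a cherry whenever an unused vertex has two unused neighbors. Let $H$ be reduced, with maximum degree $\Delta$, and let $X$ be the vertex set of a packing of $k$ cherries. Each component of $H-X$ has at most two vertices, and hence sends an edge to $X$. There are thus at most $3k\Delta$ such components, and
\begin{equation}\label{eq:size}
|V(H)|\le 3k+6k\Delta,\qquad |E(H)|\le 6k\Delta .
\end{equation}

\paragraph*{Enumeration complexity}
We use a RAM with words of $\Theta(\log n)$ bits and measure space in words. Graphs are given by adjacency lists. Until Section~\ref{sec:delay}, the algorithm keeps the edges of its current matching in a doubly linked list, and an output is a constant time signal that this list is a solution. All changes to the list count in the running time. One may therefore print the differences between consecutive solutions within the same time bound.

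\paragraph*{Search trees}
Our algorithms traverse a tree depth first and output one solution at each leaf. The \emph{cost} $c(z)$ of a node $z$ is the time spent on $z$ itself, and $\ell(z)$ is the number of leaves of its subtree. The \emph{load} of the tree is the maximum, over all paths from the root to a leaf, of the sum of $c(z)/\ell(z)$ along the path.

Share the cost of each node equally among the leaves below it. If the load is at most $C$, no leaf receives more than $C$. Hence \emph{the subtree of any node $z$ is traversed in time at most $C\ell(z)$}. This is the charging scheme of Capelli and Strozecki~\cite[Section~5]{cs}, which is close to Uno's push-out amortization~\cite{uno15}.

\section{Classical enumeration methods}\label{sec:classical}

The two methods of this section are known. We state them in the form needed later.

\subsection{Backtrack search}

An \emph{instance} is a pair $(H,T)$ with $T\subseteq V(H)$. Its \emph{solutions} are the maximal matchings of $H$ that cover $T$, and it is \emph{feasible} if it has a solution.

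An instance is feasible exactly when some matching covers $T$. Take two copies of $H$ and join each vertex outside $T$ to its copy. This graph has a perfect matching if and only if $(H,T)$ is feasible. So feasibility can be tested in polynomial time and linear space by Edmonds' algorithm~\cite{edmonds,gabow}.

To \emph{branch on a vertex $v$} is to partition the solutions of $(H,T)$ into the following sets:
\begin{itemize}
\item for each $u\in\Gamma(v)$, the solutions of $(H-u-v,\;T\setminus\{u,v\})$ with the edge $uv$ added;
\item if $v\notin T$, the solutions of $(H-v,\;T\cup\Gamma(v))$.
\end{itemize}
The last set consists of the solutions in which $v$ is free. Only feasible instances become nodes of the search tree.

We store a single graph in doubly linked lists, and undo changes when backtracking. Along a branch, each vertex or edge is deleted at most once and each vertex enters $T$ at most once. The space is therefore linear. The cost of a node is polynomial in the number of vertices of \emph{its own} graph.

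\subsection{Reverse search}

The second method grows the graph step by step. It goes back to Tsukiyama et al.~\cite{tias}, and Uno~\cite{uno01} adapted it to matchings.

Let the vertices of $H$ be ordered, and let $v$ be the largest one. The \emph{parent} of $M'\in\MM(H)$ is defined as follows. If $v$ is free, the parent is $M'$. If $vu\in M'$, we delete $vu$. If moreover $u$ has a neighbor that is free in $M'$, we match $u$ to the smallest such neighbor. In every case the parent belongs to $\MM(H-v)$, and it contains all edges of $M'$ that avoid $v$.

\begin{lemma}\label{lem:children}
Let $M\in\MM(H-v)$. For a vertex $y$, let $F(y)$ be the set of its neighbors in $H-v$ that are free in $M$. The matchings with parent $M$ are:
\begin{enumerate}
\item[(a)] $M$ itself, if $F(v)=\emptyset$;
\item[(b)] $M+vu$, for $u\in F(v)$;
\item[(c)] $M-uy+vu$, for $u\in\Gamma(v)$ and $uy\in M$ such that $F(y)=\emptyset$ and no vertex of $F(u)$ is smaller than $y$.
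\end{enumerate}
In particular, $M$ has a child of type (a) or (b).
\end{lemma}
\begin{proof}
By the definition of the parent, a child has one of these three forms. The matching $M$ is maximal in $H$ if and only if $F(v)=\emptyset$. If $u\in F(v)$, then $M+vu$ is maximal, and its parent is $M$ because $F(u)=\emptyset$. The free vertices of $M-uy+vu$ are $y$ and the free vertices of $M$ in $H-v$. So this matching is maximal if and only if $F(y)=\emptyset$. Its parent is then $M$ if and only if $y$ is smaller than every vertex of $F(u)$.
\end{proof}

\section{Enumerating maximal matchings with a vertex of high degree}\label{sec:hub}

An inner node of the reverse search costs $O(\Delta)$. In this section, we pay for it by inserting a vertex of degree $\Delta$ last.

\begin{theorem}\label{thm:hub}
Let $H$ be a nonempty reduced graph with maximum degree $\Delta$ and a packing of $k$ cherries. If $\Delta\ge 18k$, then $\MM(H)$ can be enumerated in linear space by a search tree of load $O(1)$. Moreover, any initial part of the run that contains $j$ outputs takes time $O(|V(H)|+|E(H)|+j)$.
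\end{theorem}

Let $X$ be the vertex set of the packing, and let $Q$ be the edge set of $H-X$, which is a matching. Let $h$ be a vertex of degree $\Delta$. Vertices outside $X$ have degree at most $3k+1$, so $h\in X$. Write $X=\{x_1,\dots,x_{3k}\}$ so that the vertices of each cherry are consecutive and $x_{3k}=h$. We order $V(H)$ by placing the vertices outside $X$ first, followed by $x_1,\dots,x_{3k}$.

Let $H_i=H-\{x_{i+1},\dots,x_{3k}\}$. Level $i$ of the search tree is $\MM(H_i)$. Its root is $Q$, and its last level is $\MM(H)$. Parents are defined as in Section~\ref{sec:classical}, with one exception at the last level.

Call $M'\in\MM(H)$ \emph{special} if it contains two edges $hu$ and $wx$ such that $uw\in Q$ and no neighbor of $x$ is free in $M'$. The vertices $u,w,x$ are determined by $M'$. We let the parent of a special matching be
\[
M'-hu-wx+uw .
\]
Its free vertices in $H-h$ are $x$ and the free vertices of $M'$, so it belongs to $\MM(H-h)$.

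The children of $M\in\MM(H-h)$ are now those of Lemma~\ref{lem:children} that are not special, together with
\begin{enumerate}
\item[(d)] $M-uw+hu+wx$, for $u\in\Gamma(h)$, $uw\in M\cap Q$ and $x\in F(w)$.
\end{enumerate}
Indeed, every special child of $M$ has this form. Conversely, a matching of this form is maximal, and it is special because $F(x)=\emptyset$ for a vertex $x$ that is free in $M$.

\begin{lemma}\label{lem:leaves}
A node at level $3k-s$, with $s\ge 1$, has at least $\Delta 2^{s/3-3}$ leaves below it.
\end{lemma}
\begin{proof}
We first show that every $M\in\MM(H-h)$ has at least $\Delta/2$ children. Say that a component of $H-X$ is \emph{touched} if $M$ matches one of its vertices into $X$. The touched components contain at most $6k$ vertices. Hence $h$ has at least $\Delta-9k\ge\Delta/2$ neighbors $u$ in untouched components. We find a child containing $hu$ for each of them.

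If the component is $\{u\}$, then $u$ is free, and $M+hu$ is a child of type (b). It is not special, since $u$ is on no edge of $Q$. Otherwise the component is an edge $uw$, and $uw\in M$ by maximality. If $F(w)\ne\emptyset$, there is a child of type (d). Suppose that $F(w)=\emptyset$. All vertices of $F(u)$ lie in $X$ and are thus larger than $w$. So $M-uw+hu$ is a child of type (c), and it is not special since it leaves $w$ free.

Now let $M$ be a node at level $i=3k-s$. The set $\{x_{i+1},\dots,x_{3k-1}\}$ avoids $V(M)$ and contains at least $s/3-2$ cherries of the packing. By Lemma~\ref{lem:cherry} applied to $H-h-V(M)$, at least $2^{s/3-2}$ matchings of $\MM(H-h)$ contain $M$. The ancestor at level $i$ of such a matching still contains $M$, so it equals $M$ by maximality. Each of these descendants of $M$ has at least $\Delta/2$ children.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:hub})]
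\textbf{Data structure.}
At an inner node $M$ of level $i$, we maintain:
\begin{itemize}
\item for each vertex $y$ of $H$, its mate if it has one, and the doubly linked list $F(y)$ of its free neighbors in $H_i$;
\item for each covered vertex $y$, the number of vertices of $F(y)$ that are smaller than its mate;
\item for each edge of $Q$ whose two ends are matched into $X$, a bit telling whether their mates are adjacent.
\end{itemize}
Each edge of $H$ owns the two list cells in which its ends may appear. Moving to an inner child, or back, changes the status or the mate of at most three vertices. The lists and counters are updated by scanning the neighbors of these vertices. At most one vertex outside $X$ gets a new mate, so at most one bit must be computed, by one more scan. A move thus takes time $O(\Delta)$. The structure has linear size, and it is built at the root in linear time.

\textbf{Finding the children.}
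Each condition in Lemma~\ref{lem:children} can be tested in constant time. At the last level we must also discard the special matchings of types (a) to (c). Type (a) is never special. A matching that contains $hu$ can be special only if there is an edge $uw\in Q$ and $w$ has a mate $x\neq u$ in $M$. In that situation:
\begin{itemize}
\item $M+hu$ is special if and only if $F(x)\subseteq\{u\}$;
\item $M-uy+hu$ is special if and only if $F(x)=\emptyset$ and $x$ is not adjacent to $y$.
\end{itemize}
Both tests take constant time, the second one by the bit of $uw$. The children of type (d) are read from the lists $F(w)$. At a leaf we change at most three edges of the current matching, output it and restore it, without updating the data structure.

\textbf{Load.}
A leaf costs $O(1)$. The root costs $O(k\Delta)$ by~\eqref{eq:size}, and any other node costs $O(\Delta)$. So a node at level $3k-s$, with $s\geq 1$, costs $O(s\Delta)$. By Lemma~\ref{lem:leaves}, the load is $O(1+\sum_{s\ge1}s2^{-s/3})=O(1)$.

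\textbf{The first outputs.}
At levels $i<3k-1$, we always visit a child of type (a) or (b) first. Along the first branch, each vertex is then inserted at most once and becomes covered at most once. So we reach level $3k-1$ in linear time.

Consider a later moment, when $j$ solutions have been output. Let $z$ be the highest node of the first branch at which the search has been since the end of this descent, and let $3k-s$ be its level. Since then, the search has traversed some complete subtrees, in time $O(j)$. Its other work was at nodes of the first branch or of the current branch in the subtree of $z$. This work takes time $O(s\Delta)$, apart from a linear time cleanup at the very end. If $s=1$, then $s\Delta\le|E(H)|$. If $s\ge2$, the first child of $z$ is finished, so $j\ge\Delta2^{(s-1)/3-3}$ and $s\Delta=O(j)$.
\end{proof}

\section{Enumerating maximal matchings of dense graphs}\label{sec:dense}

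The previous argument needs $\Delta$ to be large compared with $k$. For instance, deleting a vertex of $K_{t,t}$ does not change its number of maximal matchings. For dense graphs we use backtrack search instead.

\begin{theorem}\label{thm:dense}
Fix $0<\varepsilon\le1$. Let $(H,T)$ be a feasible instance in which every vertex has degree at least $\varepsilon|V(H)|$. Its solutions can be enumerated in linear space by a search tree whose load is bounded by a function of $\varepsilon$.
\end{theorem}

We need two lemmas. The first extends the known fact that a graph with a unique perfect matching has a vertex of logarithmic degree, see~\cite{lp}.

\begin{lemma}\label{lem:many}
Let $H$ be a nonempty graph with at most $p$ vertices and minimum degree at least $d$. If $(H,T)$ is feasible, it has at least $2^{(d-1-\log p)/2}$ solutions.
\end{lemma}
\begin{proof}
If $M$ is a solution, then so is every matching that covers $V(M)$. It is therefore enough to prove the following: if a set $U$ is covered by some matching $M$, it is covered by at least $2^{(d-1-\log p)/2}$ matchings. We may take $d$ to be an integer, and we use induction on $d$. The claim is trivial if $d\le1+\log p$, so assume $d>1+\log p$.

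We first find a second matching covering $U$. For each edge of $M$, color a random end red and the other end blue. Color each free vertex red or blue at random. All choices are uniform and independent. Call a vertex \emph{bad} if all its neighbors, except its mate, have the same color as itself. There are at least $d-1$ such neighbors. If two of them are mates, the vertex is never bad. Otherwise their colors and its own are independent, and it is bad with probability at most $2^{1-d}<1/p$. Hence some coloring has no bad vertex.

Fix such a coloring. Orient the edges of $M$ from blue to red, orient the other bichromatic edges from red to blue, and discard the remaining edges. Every red vertex and every covered blue vertex has an outgoing arc. Every blue vertex and every covered red vertex has an incoming arc. If there is a directed cycle, it is an alternating cycle for $M$. Otherwise, a maximal directed path goes from a free red vertex to a free blue vertex, and it is an augmenting path. Exchanging edges along this cycle or path gives a matching $M'\ne M$ with $V(M')\supseteq V(M)$.

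Let $e=uv$ belong to exactly one of $M$ and $M'$. Then $U$ is covered by a matching of $H-e$, and $U\setminus\{u,v\}$ is covered by a matching of $H-u-v$. Both graphs have minimum degree at least $d-2$, and both are nonempty since $d\ge2$. By induction, at least $2^{(d-3-\log p)/2}$ matchings covering $U$ avoid $e$, and at least as many contain $e$.
\end{proof}

The second lemma is a weak form of a standard discrepancy bound, proved by the method of conditional expectations~\cite{as}.

\begin{lemma}\label{lem:halve}
Let $R$ be a set of size $s\ge1000$. Given at most $2s+1$ subsets of $R$, one can find, deterministically in polynomial time and linear space, a set $R'\subseteq R$ such that every given subset $A$ satisfies $\bigl||A\cap R'|-|A|/2\bigr|\le s^{2/3}$.
\end{lemma}
\begin{proof}
Give the elements of $R$ independent uniform signs, and let $\chi(A)$ be the sum of the signs in $A$. In the expansion of $\chi(A)^8$, a term has nonzero expectation only if its eight factors can be grouped into pairs of equal elements. There are $105$ pairings, so the expectation of $\Phi=\sum_A\chi(A)^8$ is at most
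\[
(2s+1)\cdot105s^4\le315s^5\le(2s^{2/3})^8 .
\]
Fix the signs one at a time, never increasing the conditional expectation of $\Phi$. The contribution of $A$ to this expectation is a fixed polynomial in the sum of its fixed signs and the number of its unfixed signs, and it is an integer of $O(\log s)$ bits. At the end, $|\chi(A)|\le2s^{2/3}$ for all $A$. Let $R'$ be the set of positive elements.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:dense})]
\textbf{The branching rule.}
A node is a feasible instance $(H,T)$ together with a set $R\subseteq V(H)$, called the \emph{reserve}. We require that $D=V(H)\setminus R$ be an independent set contained in $T$. A solution matches $D$ into $R$, so $|V(H)|\le2|R|$. At the root, $R=V(H)$. When $R$ is empty, so is $H$, and the node is a leaf.

At any other node we take a vertex $r\in R$, chosen as explained below. The children have reserve $R\setminus\{r\}$, and are the feasible instances among:
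\begin{enumerate}
\item $(H-r-u,\;T\setminus\{r,u\})$ for $u\in\Gamma(r)\cap D$, with $ru$ added to the current matching;
\item $(H-r,\;T\cup\Gamma(r))$, if $r\notin T$;
\item $(H',\;T\cup\{r\})$, where $H'$ is $H$ without the edges between $r$ and $D$.
\end{enumerate}
These are the cases where $r$ is matched into $D$, is free, or is matched into $R$. In the third case the deleted edges do not affect maximality, because $r$ must be covered. So the children partition the solutions, and they satisfy the requirement on $D$. The point of the third case is to postpone the choice of the mate of $r$, so that no other vertex leaves the reserve.

\textbf{The order of the vertices.}
Choose a constant $s_0\ge1000$ such that $50t^{2/3}\le\varepsilon t/2$ for all $t\ge0.4s_0$. Each branch is divided into phases. Suppose that a phase starts with $|R|=s$. If $s\le s_0$, we process the whole reserve in any order. Otherwise we apply Lemma~\ref{lem:halve} to $R$ itself and to the at most $2s$ sets $\Gamma(y)\cap R$, for $y\in V(H)$. We get a set $R'$ whose size $s'$ satisfies $|s'-s/2|\le s^{2/3}$, and hence $0.4s\le s'\le0.6s$. The phase processes the vertices of $R\setminus R'$ in any order.

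During such a phase, every vertex that is not deleted keeps all its neighbors in $R'$. Indeed, no vertex of $R'$ is deleted, and the edges deleted in the third case have no end in $R'$.

We claim that at the start of each phase, every vertex has at least $\varepsilon s-50s^{2/3}$ neighbors in $R$. This holds at the root. If it holds for a phase with $s>s_0$, then the number of neighbors of any vertex in $R'$ is at least
\begin{equation}\label{eq:degree}
\frac{\varepsilon s}{2}-26s^{2/3}\;\ge\;\varepsilon s'-27s^{2/3}\;\ge\;\varepsilon s'-50(s')^{2/3},
\end{equation}
where we used $50\cdot0.4^{2/3}>27$. This proves the claim for the next phase.

\textbf{Load.}
Consider a node with $|R|=t$, in a phase that started with $s>s_0$. Its graph has at most $2t$ vertices. By~\eqref{eq:degree} and the choice of $s_0$, its minimum degree is at least $\varepsilon s'/2\ge\varepsilon t/5$. By Lemma~\ref{lem:many}, the node has at least $2^{\varepsilon t/10}/(2\sqrt t)$ leaves below it. Its cost, including the feasibility tests and a possible call to Lemma~\ref{lem:halve}, is $O(t^a)$ for an absolute constant $a$.

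Each value of $t$ occurs once along a branch, and the last phase has a bounded number of nodes of bounded cost on the branch. The load is therefore bounded, because the series $\sum_t t^{a+1/2}2^{-\varepsilon t/10}$ converges. The sets $R'$ stored along a branch have geometrically decreasing sizes, so the space remains linear.
\end{proof}

Taking $T=V(H)$, Theorem~\ref{thm:dense} also lists with constant average delay the perfect matchings of graphs of linear minimum degree, whether bipartite or not, after one feasibility test.

\section{Average delay of enumerating maximal matchings}\label{sec:average}

We now prove the main result. A graph to which neither of the last two sections applies has a vertex of small degree, and we branch on it.

\begin{theorem}\label{thm:main}
The $N$ maximal matchings of a graph with $n$ vertices and $m$ edges can be enumerated by a deterministic algorithm in time $O(n+m+N)$ and space $O(n+m)$.
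\end{theorem}

\begin{algorithm}[ht]
\KwData{A feasible instance $(H,T)$, initially $(G,\emptyset)$}
\eIf{$T\ne\emptyset$}{
  Branch on a vertex of $T$ and recurse on the feasible instances\;
}{
  Reduce $H$, adding its isolated edges to the current matching\;
  \eIf{$H$ is empty}{Output the current matching\;}{
    Compute a packing, its size $k$, and the minimum and maximum degrees $\delta$ and $\Delta$\;
    \uIf{$\Delta\ge18k$}{Run the algorithm of Theorem~\ref{thm:hub}\;}
    \uElseIf{$\delta>k/4$}{Run the algorithm of Theorem~\ref{thm:dense} with $\varepsilon=1/3456$\;}
    \Else{Branch on a vertex of degree $\delta$ and recurse on the feasible instances\;}
  }
}
\caption{Enumeration of maximal matchings. All changes are undone on return.\label{alg:main}}
\end{algorithm}

\begin{proof}
We run Algorithm~\ref{alg:main}. Let us first check the call to Theorem~\ref{thm:dense}. If $\Delta<18k$, then~\eqref{eq:size} gives $\delta|V(H)|\le12k\Delta<216k^2$. If moreover $\delta>k/4$, then $|V(H)|<864k<3456\,\delta$, as required. Every branching partitions the solutions, so each maximal matching is output exactly once. The space is linear by Section~\ref{sec:classical} and Theorems~\ref{thm:hub} and~\ref{thm:dense}.

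A path from the root first goes through \emph{branching nodes}, at which Algorithm~\ref{alg:main} branches on a vertex. It then reaches an empty graph, or enters a tree given by Theorem~\ref{thm:hub} or~\ref{thm:dense}. This last part contributes $O(1)$ to the load.

We count the time needed to reduce a graph and to compute its packing and its degrees in the cost of the parent node. For the root, this is a preprocessing in time $O(n+m)$. By the graph of a node with $T=\emptyset$ we mean the reduced graph. A branching node whose graph has $p$ vertices then costs $O(p^a)$ for an absolute constant $a$. We claim that it has at least $2^{\sqrt p/22-1}$ leaves below it.

Let $(H,T)$ be such a node. Consider its closest ancestor with an empty set of vertices to cover, possibly the node itself. Let $H^*$ be the graph of this ancestor, let $k,\delta,\Delta$ be its parameters, and let $v$ be the vertex on which it branches. We have $\Delta<18k$ and $\delta\le k/4$. By~\eqref{eq:size},
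\[
p\le|V(H^*)|\le3k+108k^2\le(11k)^2 .
\]
It is thus enough to find $2^{k/2-1}$ solutions of $(H,T)$. If $T=\emptyset$, then $H=H^*$ and Lemma~\ref{lem:cherry} gives $2^k$ solutions.

Otherwise, let $S$ be the neighborhood of $v$ in $H^*$. Below the ancestor, the algorithm has left $v$ free and has then branched only on vertices of $S$. Hence $H=H^*-v-V(P)$ and $T=S\setminus V(P)$, where $P$ is a matching whose edges all meet $S$. By feasibility, $T$ is covered by a matching $P'$ of $H$ whose edges all meet $T$. The matching $P\cup P'$ has at most $|S|=\delta$ edges. So $H-V(P')$ is obtained from $H^*$ by deleting at most $2\delta+1\le k/2+1$ vertices, and it contains at least $k/2-1$ cherries of the packing. Adding $P'$ to a maximal matching of $H-V(P')$ gives a solution of $(H,T)$. The claim now follows from Lemma~\ref{lem:cherry}.

The number $p$ strictly decreases along a path. The branching nodes therefore contribute $O(\sum_p p^a2^{-\sqrt p/22})=O(1)$ to the load, and the time after the preprocessing is $O(N)$.
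\end{proof}

\section{Enumerating maximal matchings with constant delay}\label{sec:delay}

Two consecutive outputs of Algorithm~\ref{alg:main} may differ in many edges. To get constant delay, we represent matchings by lists that share their cells. A \emph{record} of $M$ is a singly linked list of $O(|M|)$ edges, in which the edges that occur an odd number of times are exactly those of $M$. With one scratch bit per edge, $M$ can be read from a record in time $O(|M|+1)$. Fink~\cite{fink} uses trees with shared nodes for a similar purpose.

\begin{theorem}\label{thm:delay}
The maximal matchings of a graph can be enumerated by a deterministic algorithm with preprocessing $O(n+m)$, constant delay and polynomial space. Each output is a pointer to a record, valid until the next output. In particular, the matchings can be written out in full, with delay $O(|M|+1)$ for the matching $M$.
\end{theorem}

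In Algorithm~\ref{alg:main}, we keep the list of the edges inserted or deleted along the current branch, most recent first. Backtracking only moves the head pointer, so earlier lists are unaffected. Deletions occur only in the tree of Theorem~\ref{thm:hub}, at most once in each of its $3k$ levels. The output $M$ covers a vertex of each of the $k$ cherries, so $k\le2|M|$. The list is thus a record of $M$.

Let $1\le P\le W$. Say that an algorithm has \emph{lag} $(P,W)$ if every interval of its run that contains $j$ outputs lasts $O(j+W)$ steps, and lasts $O(j+P)$ steps when it starts at the beginning of the run. The next lemma is the usual smoothing of outputs by a queue, see for instance~\cite{goldberg,ck}.

\begin{lemma}\label{lem:queue}
An algorithm with known lag $(P,W)$ can be turned into one with preprocessing $O(P)$ and constant delay, using a queue of $O(W)$ outputs.
\end{lemma}
\begin{proof}
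Let the two bounds be $C(j+W)$ and $C(j+P)$, for an integer $C$. We simulate the algorithm and place its outputs in a queue. The preprocessing simulates $CP$ steps. We then work in rounds. A round simulates $C$ steps if the queue has at most $W$ elements, and \emph{pauses} otherwise. It then removes and outputs one element. Once the simulation has ended, we empty the queue.

We check that an element is available in round $t$ if the simulation has not ended. This is clear if round $t$ pauses. If no round has paused, then $C(P+t)$ steps have been simulated, and they have produced at least $t$ elements. Otherwise, let $t_0<t$ be the last round that paused. It left at least $W$ elements in the queue, and the $C(t-t_0)$ steps simulated since have produced at least $t-t_0-W$ more. This is enough for rounds $t_0+1$ to $t$. The queue never holds more than $\max(CP,W+C)$ elements.
\end{proof}

\begin{lemma}\label{lem:lag}
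There is a constant $c$ such that, with $W=n^c$, Algorithm~\ref{alg:main} has lag $(W,W)$ on every subgraph of $G$. If the packing computed at the root has $O(\log n)$ cherries, it has lag $(n+m,W)$.
\end{lemma}
\begin{proof}
Consider an interval with $j$ outputs. The subtrees that are completely traversed during the interval take time $O(j)$, since the load is bounded. All other work is preprocessing, or is done at nodes of the two branches that are current at the ends of the interval. A branch has $O(n)$ nodes, each of polynomial cost. This proves the first statement.

Suppose that $k=O(\log n)$ at the root. If $\Delta\ge18k$, we use the last statement of Theorem~\ref{thm:hub}. Otherwise, the reduced graph has $O(\log^2n)$ vertices by~\eqref{eq:size}. The argument above then bounds an initial part of the run by $O(n+m+j+\log^{2c}n)=O(n+m+j)$.
\end{proof}

These two lemmas already give constant delay after a polynomial preprocessing. To make the preprocessing linear, we output a large family of easy solutions while the main algorithm gets ahead. Capelli and Strozecki~\cite[Section~4]{cs} use this device for $k$-DNF formulas. Repetitions are avoided by the replacement rule of Durand and Strozecki~\cite{ds} for enumerating a union.

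\begin{proof}[Proof (of Theorem~\ref{thm:delay})]
Let $W$ be given by Lemma~\ref{lem:lag}, and let $q=\lceil\log W\rceil=O(\log n)$. By Lemma~\ref{lem:queue}, it is enough to give an algorithm with lag $(n+m,W)$. If the packing computed at the root has fewer than $q$ cherries, Algorithm~\ref{alg:main} is one.

Otherwise, let $Y$ be the vertex set of $q$ of its cherries. In linear time, compute a maximal matching $M_0$ of $G-Y$ and the graph $G_0=G-V(M_0)$. Call a matching of $\MM(G)$ \emph{easy} if it contains $M_0$. The easy matchings are the sets $M_0\cup M_1$ with $M_1\in\MM(G_0)$. By Lemma~\ref{lem:cherry}, there are at least $2^q\ge W$ of them. Every edge of $G_0$ meets $Y$, so $G_0$ has at most $3q$ disjoint cherries. By Lemma~\ref{lem:lag}, Algorithm~\ref{alg:main} run on $G_0$, starting from the matching $M_0$, lists the easy matchings with lag $(n+m,W)$. Call this process $\cE$.

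Let $\cA$ be Algorithm~\ref{alg:main} run on a separate copy of $G$. It has lag $(W,W)$. By counting the edges of $M_0$ in its current matching, it recognizes its easy outputs in constant time.

We first run $\cE$ until it has output $W$ matchings. We then run $\cA$. When $\cA$ finds a matching that is not easy, we output it. When it finds an easy one, we output instead the next matching of $\cE$, or nothing if $\cE$ is exhausted. Since $\cA$ finds every easy matching once, $\cE$ is run to its end, and we output nothing exactly $W$ times. Every maximal matching is thus output exactly once.

An interval of this run with $j$ outputs contains at most $j+1$ outputs of $\cE$ and at most $j+W+1$ outputs of $\cA$. It therefore lasts $O(j+W)$ steps. Consider now an initial interval. If $j\ge W$, the same bound is $O(j)$. If $j<W$, then $\cA$ has not started, and the time is $O(n+m+j)$. The lag is $(n+m,W)$, as required.

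It remains to bound the space. At any time, $O(W)$ records of $O(n)$ cells each are in use. We recycle cells by lazy reference counting~\cite{weizenbaum}. A cell whose count drops to zero goes to a free list, and the count of its successor is decreased only when the cell is reused. Each operation takes constant time. New memory is taken only when the free list is empty, and in that case every existing cell is in use. The space is therefore $O(nW)$.
\end{proof}

The time bound of Theorem~\ref{thm:main} is optimal, but Theorem~\ref{thm:delay} relies on records and on polynomial space. We do not know whether constant delay is possible in linear space, with a single matching that changes by a bounded number of edges between two outputs.

\end{document}
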